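\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Sharp bounds and crossings in the Robin spectrum]{Sharp bounds and level crossings for the Robin spectrum of the equilateral triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rudnick and Wigman proved that the Robin-Neumann gaps of the equilateral triangle lie below their limiting mean value, and that its desymmetrized Robin spectrum is simple when the Robin parameter $\sigma$ is small enough.

We extend the first result to all Weyl alcoves in all dimensions, and add the optimal lower bound. For the triangle we refine it to an inequality which is attained infinitely often. We then find the exact threshold in the second result, $\sigma_*=1.5101\ldots/r$, where $r$ is the inradius. For every $\sigma>0$ we prove that all but finitely many desymmetrized eigenvalues are simple, and we determine all accumulation points of the set of parameters at which simplicity fails.
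\end{abstract}

\maketitle

\section{Introduction}

For a few domains $\Omega$, the Robin eigenvalue problem
\[
\Delta f+\lambda f=0 \ \text{ in } \Omega,\qquad \partial_\nu f+\sigma f=0\ \text{ on }\partial\Omega,
\]
with $\nu$ the outer normal and $\sigma>0$ a constant, reduces to a finite system of transcendental equations. McCartin \cite{McC} carried out this reduction for the equilateral triangle $T$, completing work of Lam\'e. Let $r$ be the inradius of $T$ and put
\[
\kappa=\frac{4\pi^2}{27r^2},\qquad s=\frac{3r\sigma}{\pi},\qquad \theta(t)=\frac1\pi\arctan\frac st,
\]
and $Q(x,y)=x^2+xy+y^2$. For integers $m,n\ge0$ the secular equations
\begin{equation}\label{secular}
\begin{split}
x&=m+2\theta(x)-\theta(y)+\theta(x+y),\\
y&=n+2\theta(y)-\theta(x)+\theta(x+y)
\end{split}
\end{equation}
have a unique solution with $x,y>0$.\footnote{In the notation of \cite{McC,RW}, $(x,y)=(\mu,\nu)$, $M=\pi\theta(x)$, $N=\pi\theta(y)$ and $L=-\pi\theta(x+y)$.} The Robin spectrum of $T$, with multiplicities, consists of the numbers
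\[
\Lambda_{m,n}(\sigma)=\kappa\,Q(x,y),
\]
and the Neumann eigenvalues are $\Lambda_{m,n}(0)=\kappa\,Q(m,n)$. Since $\Lambda_{m,n}=\Lambda_{n,m}$, one calls $\{\Lambda_{m,n}(\sigma)\}_{0\le m\le n}$ the \emph{desymmetrized} spectrum. Rudnick and Wigman \cite{RW} proved two principal theorems on this spectrum, one on its distance from the Neumann spectrum and one on its multiplicities. We strengthen both.

Let $\lambda_0^\sigma\le\lambda_1^\sigma\le\cdots$ be the Robin eigenvalues of $\Omega$. The Robin-Neumann (RN) gaps are
\[
d_j(\sigma)=\lambda_j^\sigma-\lambda_j^0 .
\]
By a theorem of Rudnick, Wigman and Yesha \cite[\S4]{RWY} (see also Frank and Larson \cite{FL}), in any dimension their limiting mean value is
\[
\bar d(\sigma)=\frac{2|\partial\Omega|}{|\Omega|}\,\sigma .
\]
The gaps are bounded for rectangles \cite{RWY}, and \cite[Theorem 1.1]{RW} states that $d_j(\sigma)<\bar d(\sigma)=4\sigma/r$ for the equilateral triangle.

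Our first result is that this inequality holds for every \emph{alcove}, that is, for the fundamental polytope of any affine Weyl group. The planar alcoves are the rectangles and the equilateral, hemi-equilateral and right isosceles triangles.

\begin{thm}\label{thm:alcove}
Let $\Omega$ be an alcove of any dimension. For all $\sigma>0$ and $j\ge1$,
\[
d_0(\sigma)<d_j(\sigma)<\bar d(\sigma).
\]
Moreover, $\bar d(\sigma)-d_j(\sigma)$ is strictly increasing in $\sigma$ for each $j\geq 0$.
\end{thm}

Both bounds are optimal: the theorem identifies the infimum of the gaps as $d_0(\sigma)=\lambda_0^\sigma$ and their supremum as $\bar d(\sigma)$. For $j=1$ the lower bound says that the Robin spectral gap exceeds the Neumann one; for boxes see Laugesen \cite{Lau}.

For the triangle, the upper bound can be refined to one that is attained.

\begin{thm}\label{thm:sharp}
For the equilateral triangle, for all $\sigma>0$ and $j\ge0$,
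\begin{equation}\label{sharp}
\sqrt{\lambda_j^\sigma}-\sqrt{\lambda_j^0}\le\frac2{3r}\Bigg(\arctan\frac{2\sigma}{\sqrt{\lambda_j^\sigma}}+\arctan\frac{\sigma}{\sqrt{\lambda_j^\sigma}}\Bigg).
\end{equation}
For each $\sigma$, equality holds for infinitely many $j$, and\footnote{The expansion in \cite[Proposition 7.1]{RW} has $1-r\sigma$ where we have $1+r\sigma$. The difference comes from a sign in the formula for $(\tan M_j)''$ there, and does not affect the theorems of \cite{RW}.}
\[
\liminf_{j\to\infty}\ \lambda_j^\sigma\,\big(\bar d(\sigma)-d_j(\sigma)\big)=\frac{4\sigma^2(1+r\sigma)}{r^2}.
\]
\end{thm}

Replacing $\arctan t$ by $t$ in \eqref{sharp} gives back $d_j(\sigma)<4\sigma/r$.

We turn to multiplicities. McCartin \cite[\S8]{McC} noticed that the desymmetrized spectrum can be degenerate when $\sigma$ is large. By \cite[Theorem 1.5]{RW} it is simple for $0<\sigma<\sigma_0$, and the same is true of the square \cite{RWrect}. The proof in \cite{RW} expands the eigenvalues about $\sigma=0$. It gives no value for $\sigma_0$, and one of its steps requires $\sigma_0\le\pi^2/(27r)=0.365\ldots/r$. We find the optimal value.

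\begin{thm}\label{thm:threshold}
Let $\phi=1.1138\ldots$ be the root in $(0,\pi/2)$ of $2\phi\tan\phi-\phi^2=\pi^2/3$, and let
\[
\sigma_*=\frac{2\phi\tan\phi}{3r}=\frac{1.5101\ldots}{r}.
\]
The desymmetrized spectrum is simple for $0<\sigma\le\sigma_*$. It fails to be simple along a sequence of parameters decreasing to $\sigma_*$.
\end{thm}

Beyond the threshold, simplicity survives at high energy for every value of the parameter.

\begin{thm}\label{thm:finite}
For every $\sigma>0$, all but finitely many eigenvalues in the desymmetrized spectrum are simple. Every multiplicity is at most $\lceil 9r\sigma/\pi^2\rceil$, and also at most $C_\varepsilon(1+r\sigma)^\varepsilon$ for each $\varepsilon>0$, where $C_\varepsilon$ depends only on $\varepsilon$.
\end{thm}

Let $\Sigma$ be the set of $\sigma>0$ for which the desymmetrized spectrum is not simple. Its structure is governed by a one-dimensional problem. Let $\omega_m(\sigma)^2$, $m\ge0$, be the Robin eigenvalues of an interval of length $3r$, the altitude of $T$, and set
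\begin{equation}\label{gamma}
\gamma_m(\sigma)=\frac1\kappa\Big(\frac{4\sigma}{3r}-\omega_m(\sigma)^2+\omega_m(0)^2\Big).
\end{equation}
This function increases strictly from $0$ to $\infty$ (Lemma~\ref{lem:gamma}), so for each integer $k\ge1$ there is a unique $\sigma_{m,k}$ with $\gamma_m(\sigma_{m,k})=k$. A bounded interval contains only finitely many of these numbers, and the smallest is $\sigma_{0,1}=\sigma_*$.

\begin{thm}\label{thm:Sigma}
The accumulation points of $\Sigma$ are exactly the numbers $\sigma_{m,k}$ with $m\ge0$, $k\ge1$, and each is approached from the right only. In particular, the closure of $\Sigma$ is countable.
\end{thm}

We do not know whether a multiplicity greater than two ever occurs in the desymmetrized Robin spectrum, or whether alcoves are the only domains for which $d_j(\sigma)<\bar d(\sigma)$ always holds.

Theorem~\ref{thm:alcove} is proved in \S\ref{sec:alcove}, from the Bethe ansatz description of the spectrum of an alcove due to Emsiz, Opdam and Stokman \cite{EOS} and Emsiz \cite{Ems}. For the other theorems we start from the computation in \cite[\S3]{RW}, keeping the terms discarded there. Instead of following a Neumann eigenvalue as it splits, we fix the \emph{Robin} eigenvalue and regard $Q(m,n)$ as an explicit function on the ellipse $Q(x,y)=\text{const}$. We show that this function is strictly monotone and bound its variation sharply. These two facts are stated in \S\ref{sec:key}, applied in \S\S\ref{sec:sharp}--\ref{sec:mult}, and proved in \S\ref{sec:props}.

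\section{Background on alcoves}

\subsection{Geometry}
Let $R$ be a reduced crystallographic root system spanning a Euclidean space $V$, with positive roots $R^+$. Write $e_\alpha=\alpha/|\alpha|$ and $\rho=\frac12\sum_{\alpha\in R^+}\alpha$, and let $S_\alpha$ be the reflection in $\alpha^\perp$. The open chamber, the alcove and the dominant weights are
\begin{align*}
C&=\{v:\ \ip v\alpha>0\text{ for all }\alpha\in R^+\},\\
\Omega&=\{v:\ 0<\ip v\alpha<1\text{ for all }\alpha\in R^+\},\\
P^+&=\{v:\ 2\ip v\alpha/|\alpha|^2\in\Z_{\ge0}\text{ for all }\alpha\in R^+\}.
\end{align*}
For a given $\alpha\in R^+$, the hyperplanes $\ip v\alpha\in\Z$ have area $|\alpha|$ per unit volume. Together these hyperplanes cut $V$ into congruent copies of $\Omega$, and each facet belongs to two copies. Hence $|\partial\Omega|/|\Omega|=2\sum_{\alpha\in R^+}|\alpha|$, that is,
\begin{equation}\label{dbar}
\bar d(\sigma)=4\sigma\sum_{\alpha\in R^+}|\alpha| .
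\end{equation}

\subsection{Robin eigenvalues}
For $\xi\in V$ put $t_\alpha=\ip\xi{e_\alpha}$ and
\[
F(\xi)=\xi+2\sum_{\alpha\in R^+}\arctan(t_\alpha/\sigma)\,\alpha .
\]
The derivative of $F$ is $I+B$, where
\begin{equation}\label{B}
Bv=\sum_{\alpha\in R^+}c_\alpha\ip v{e_\alpha}e_\alpha,\qquad c_\alpha=\frac{2|\alpha|\sigma}{\sigma^2+t_\alpha^2}.
\end{equation}
Since $B$ is symmetric and positive, $F$ is the gradient of a strongly convex function, an observation that goes back to Yang and Yang \cite{YY}. So $F$ is an analytic diffeomorphism of $V$. It commutes with each $S_\alpha$, and $\ip{F(\xi)-F(S_\alpha\xi)}{\xi-S_\alpha\xi}>0$ unless $S_\alpha\xi=\xi$. It follows that $\ip{F(\xi)}\alpha$ and $\ip\xi\alpha$ always have the same sign.

Thus for $\eta\in\overline C$ the point $\xi(\eta,\sigma)=F^{-1}(\eta+2\pi\rho)$ lies in $C$, and depends analytically on $\eta$ and on $\sigma>0$. It is the unique solution in $C$ of
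\begin{equation}\label{bethe}
\xi=\eta+\delta(\xi),\qquad \delta(\xi)=2\sum_{\alpha\in R^+}\arctan(\sigma/t_\alpha)\,\alpha .
\end{equation}

\begin{thm}[\cite{EOS,Ems}]\label{thm:emsiz}
Counted with multiplicity, the Robin eigenvalues of $\Omega$ are $\Lambda_\eta(\sigma)=|\xi(\eta,\sigma)|^2$ and the Neumann eigenvalues are $\Lambda_\eta(0)=|\eta|^2$, where $\eta$ runs over $2\pi P^+$. Each $\Lambda_\eta$ is continuous at $\sigma=0$.
\end{thm}

For irreducible $R$ this is \cite[Theorem 1]{Ems} with coupling constants $k_\alpha=2\sigma/|\alpha|$. The Neumann spectrum, the linear independence of the eigenfunctions and the continuity at $0$ are established in the course of its proof. The reducible case follows by separation of variables.

For $R$ of type $A_2$ with $|\alpha|=1/(3r)$, the alcove is $T$ and \eqref{bethe} is \eqref{secular}, with $x,y$ the values of $3rt_\alpha/\pi$ at the two simple roots. In particular $\Lambda_{m,n}$ is analytic on $(0,\infty)$.

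\section{Optimal bounds for the RN gaps: Proof of Theorem~\ref{thm:alcove}}\label{sec:alcove}

As in \cite{RWY,RW}, it is enough to compare eigenvalues with the same label. Indeed, suppose that two families $(a_\eta)$, $(b_\eta)$ tend to infinity and that $a_\eta\le b_\eta$ for all $\eta$. Then their increasing rearrangements satisfy $a_j\le b_j$, as one sees by taking the labels of $b_0,\dots,b_j$. The same holds for strict inequality. We refer to this step as \emph{ordering}.

\subsection{The upper bound}
The derivative of $\delta$ in $\xi$ is $-B$, and its derivative in $\sigma$ is $B\xi/\sigma$. So \eqref{bethe} gives $(I+B)\partial_\sigma\xi=B\xi/\sigma$, and
\[
\Lambda_\eta'(\sigma)=\frac2\sigma\ip\xi{(I+B)^{-1}B\xi}\le\frac2\sigma\ip\xi{B\xi}
=4\sum_{\alpha\in R^+}\frac{|\alpha|\,t_\alpha^2}{\sigma^2+t_\alpha^2}<4\sum_{\alpha\in R^+}|\alpha| .
\]
By \eqref{dbar}, $\Lambda_\eta(\sigma)-\bar d(\sigma)$ is strictly decreasing on $[0,\infty)$. By ordering, so is $\lambda_j^\sigma-\bar d(\sigma)$. This proves the monotonicity and the upper bound.

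\subsection{The lower bound}

\begin{lem}\label{lem:chamber}
If $\xi\in C$, then $(I+B)^{-1}$ maps $\overline C$ into itself.
\end{lem}

\begin{proof}
By continuity it suffices to treat $v_0\in C$. Suppose that the path $v_\tau=(I+\tau B)^{-1}v_0$, $0\le\tau\le1$, leaves $C$. At the first such $\tau$, the vector $v=v_\tau$ lies in $\overline C$ and is orthogonal to a simple root $\alpha$.

The reflection $S_\alpha$ fixes $v$ and permutes $R^+\setminus\{\alpha\}$. Pairing $\beta$ with $\beta'=S_\alpha\beta$ in \eqref{B} gives
\[
\ip{Bv}\alpha=\sum_{\substack{\beta\in R^+\setminus\{\alpha\}\\ \ip\beta\alpha>0}}(c_\beta-c_{\beta'})\ip v{e_\beta}\ip{e_\beta}\alpha .
\]
In each term $t_\beta-t_{\beta'}=2\ip{e_\beta}{e_\alpha}t_\alpha>0$ and $t_{\beta'}>0$, so $c_\beta<c_{\beta'}$. Therefore $\ip{v_0}\alpha=\tau\ip{Bv}\alpha\le0$, which contradicts $v_0\in C$.
\end{proof}

Fix $\sigma>0$ and a nonzero $\eta\in2\pi P^+$. Let $\xi=\xi(\eta,\sigma)$ and $\xi_0=\xi(0,\sigma)$. The path $\tau\mapsto\xi(\tau\eta,\sigma)$ has velocity $(I+B)^{-1}\eta\in\overline C$, so $\xi-\xi_0\in\overline C$. Thus every $t_\alpha$ is at least as large at $\xi$ as at $\xi_0$. Since $t\arctan(\sigma/t)$ increases with $t$,
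\[
\ip\xi{\delta(\xi)}=2\sum_{\alpha\in R^+}|\alpha|\,t_\alpha\arctan(\sigma/t_\alpha)\ge\ip{\xi_0}{\delta(\xi_0)}=|\xi_0|^2 .
\]
Also $\ip\eta{\delta(\xi)}>0$. Hence
\begin{equation}\label{lower}
\Lambda_\eta(\sigma)-\Lambda_\eta(0)=\ip{\xi+\eta}{\delta(\xi)}>\Lambda_0(\sigma).
\end{equation}
In particular $\Lambda_0(\sigma)=\lambda_0^\sigma=d_0(\sigma)$. Ordering over the nonzero labels gives $d_j(\sigma)>d_0(\sigma)$ for $j\ge1$. \qed

\section{Eigenvalues of the triangle at a fixed energy}\label{sec:key}

\subsection{Notation}
From now on the domain is $T$. For $t>0$ put
\[
h(t)=\frac s\pi-t\theta(t),\qquad w(t)=-\theta'(t)=\frac{s}{\pi(s^2+t^2)},
\]
and $g(t)=-h'(t)=\theta(t)-tw(t)$. The functions $\theta,w,g,h$ tend to $0$ at infinity, and $g'(t)=-2s^2w(t)/(s^2+t^2)<0$. So \emph{all four are positive and strictly decreasing}, and $t\theta(t)$ is strictly increasing. We also have
\begin{equation}\label{size}
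g(t)<\theta(t)<\frac12,\qquad \theta(t)\le\frac s{\pi t},\qquad h(t)\le\frac{s^3}{3\pi t^2}.
\end{equation}

For arbitrary $x,y>0$ write $z=x+y$ and
\begin{gather*}
a=2\theta(x)-\theta(y)+\theta(z),\qquad b=2\theta(y)-\theta(x)+\theta(z),\\
D(x,y)=3\big(h(x)+h(y)+h(z)\big)+Q(a,b).
\end{gather*}
Since $(2x+y)a+(x+2y)b=3\big(x\theta(x)+y\theta(y)+z\theta(z)\big)$, expanding the quadratic form gives
\begin{equation}\label{identity}
Q(x-a,y-b)=Q(x,y)-\frac{9s}\pi+D(x,y).
\end{equation}

A \emph{label} will now be a pair of integers $0\le m\le n$. The equations \eqref{secular} read $(m,n)=(x-a,y-b)$, so distinct labels have distinct solutions. Subtracting them gives $n-m=(y-3\theta(y))-(x-3\theta(x))$, whence $x\le y$. We write $E_{m,n}=Q(x,y)=\Lambda_{m,n}(\sigma)/\kappa$ and $D_{m,n}=D(x,y)$, so that
\begin{equation}\label{energy}
Q(m,n)=E_{m,n}-\frac{9s}\pi+D_{m,n}.
\end{equation}

By \eqref{bethe} in rank one, $\omega_m(\sigma)=\pi x_m/(3r)$, where $x_m\in(m,m+1)$ solves $x_m=m+2\theta(x_m)$. So \eqref{gamma} becomes
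\begin{equation}\label{gamma2}
\gamma_m=\frac{3s}\pi-\frac34(x_m^2-m^2)=3h(x_m)+3\theta(x_m)^2 .
\end{equation}

\begin{lem}\label{lem:gamma}
We have $3s/\pi>\gamma_0>\gamma_1>\dots>0$, and $\gamma_m\le(s^2+s^3)/m^2$ for $m\ge1$. As $\sigma$ runs over $(0,\infty)$, each $\gamma_m$ increases strictly from $0$ to $\infty$.
\end{lem}

\begin{proof}
The inequalities and the limits follow from \eqref{gamma2}, \eqref{size} and $m<x_m<m+1$. Differentiating the equation for $x_m$ gives
\[
\frac{d\gamma_m}{ds}=\frac3\pi\Big(1-\frac{x_m^2}{(s^2+x_m^2)(1+2w(x_m))}\Big)>0. \qedhere
\]
\end{proof}

\subsection{Key propositions}
For $E>0$ let $u=\sqrt{E/3}$. The arc
\[
\Gamma_E=\{(x,y):\ Q(x,y)=E,\ 0<x\le y\}
\]
is parametrized by $x\in(0,u]$ and ends at $(u,u)$. Both of the following propositions hold for every $\sigma>0$.

\begin{prop}\label{prop:mono}
As $x$ increases along $\Gamma_E$, the function $D$ strictly decreases and $x-a$ strictly increases.
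\end{prop}

\begin{prop}\label{prop:width}
Let $(m,n)$ be a label and $u=\sqrt{E_{m,n}/3}$.
\begin{enumerate}
\item We have $D_{m,n}<D(u,u)+\gamma_m$.
\item As $n\to\infty$, we have $D_{m,n}=\gamma_m+O(1/n)$, uniformly for $m\le n$ and bounded $\sigma$.
\end{enumerate}
\end{prop}

\subsection{Consequences}
Define the strictly increasing function
\[
G(E)=\sqrt3\,\big(u-\theta(u)-\theta(2u)\big),\qquad u=\sqrt{E/3}.
\]
At $(u,u)$, the identity \eqref{identity} reads $G(E)^2=E-9s/\pi+D(u,u)$. Subtract this from \eqref{energy}. Propositions~\ref{prop:mono} and~\ref{prop:width}(1) then give
\begin{equation}\label{window}
G(E_{m,n})^2\le Q(m,n)<G(E_{m,n})^2+\gamma_m .
\end{equation}

Say that two distinct labels \emph{cross} at $\sigma$ if their eigenvalues agree there.

\begin{cor}\label{cor:cross}
If $(m,n)$ and $(m',n')$ cross at $\sigma>0$, then $m\ne m'$. Suppose that $m<m'$ and let $k=Q(m,n)-Q(m',n')$. Then
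\begin{equation}\label{cross}
1\le k=D_{m,n}-D_{m',n'}<\gamma_m(\sigma),\qquad 2n\le4k+3m'^2 .
\end{equation}
\end{cor}

\begin{proof}
The two solutions of \eqref{secular} are distinct points of one arc $\Gamma_E$. By Proposition~\ref{prop:mono}, $m\ne m'$, and $m<m'$ implies $D_{m,n}>D_{m',n'}$. By \eqref{energy} the difference equals the integer $k$, and \eqref{window} gives $k<\gamma_m$.

Finally, $4Q(m,n)=(2n+m)^2+3m^2$, so
\begin{equation}\label{squares}
(2n+m)^2-(2n'+m')^2=4k+3(m'^2-m^2).
\end{equation}
The right side is positive, so the left side is at least $(2n+m)+(2n'+m')\ge2n$.
\end{proof}

\section{A bound that is attained: Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

By \eqref{window}, $G(E_{m,n})\le\sqrt{Q(m,n)}$. As $G$ is increasing, ordering gives $\sqrt\kappa\,G(\lambda_j^\sigma/\kappa)\le\sqrt{\lambda_j^0}$. This is \eqref{sharp}, because
\[
\sqrt\kappa\,G(\lambda/\kappa)=\sqrt\lambda-\frac2{3r}\Big(\arctan\frac{2\sigma}{\sqrt\lambda}+\arctan\frac\sigma{\sqrt\lambda}\Big).
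\]

Fix $\sigma$, let $m$ be large, and let $j$ be the last index with $\lambda_j^0=3\kappa m^2$. The label $(m,m)$ has $x=y$, so $G(E_{m,m})=\sqrt3\,m$. Every label with $Q(m',n')\le3m^2$ therefore has $E_{m',n'}\le E_{m,m}$. If no other label has this property, then $\lambda_j^\sigma=\kappa E_{m,m}$ and equality holds in \eqref{sharp}.

Otherwise some label has $Q(m',n')>3m^2$ and $E_{m',n'}\le E_{m,m}$. By \eqref{lower}, $E_{m',n'}$ is large, so $0<G(E_{m',n'})\le\sqrt3\,m$. Then \eqref{window} gives
\[
1\le Q(m',n')-3m^2<\gamma_{m'} .
\]
By Lemma~\ref{lem:gamma}, $m'=O(1)$, and so $(2n'+m')^2=12m^2+O(1)$. Thus $2\sqrt3\,m$ is within $O(1/m)$ of an integer. This cannot happen for two large consecutive values of $m$, so equality holds infinitely often.

The value of the lower limit now follows from the expansion
\[
\kappa\,G(\lambda/\kappa)^2=\lambda-\frac{4\sigma}r+\frac{4\sigma^2(1+r\sigma)}{r^2\lambda}+O(\lambda^{-2}).
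\]
Indeed, at $\lambda=\lambda_j^\sigma$ the left side is at most $\lambda_j^0$ for all large $j$, with equality infinitely often. \qed

\section{Level crossings: Proof of Theorems~\ref{thm:threshold} and~\ref{thm:Sigma}}

\begin{lem}\label{lem:limit}
Suppose that infinitely many distinct pairs of labels $(m_i,n_i)$, $(m_i',n_i')$ cross at parameters $\sigma_i\to\sigma\in(0,\infty)$. Then $\sigma=\sigma_{m,k}$ for some $m,k$, and $\sigma_i>\sigma$ for infinitely many $i$.
\end{lem}

\begin{proof}
Take $m_i<m_i'$ and define $k_i$ as in Corollary~\ref{cor:cross}. Since $1\le k_i<\gamma_{m_i}(\sigma_i)$, Lemma~\ref{lem:gamma} shows that $m_i$ and $k_i$ are bounded. Pass to a subsequence on which they are constant, say equal to $m$ and $k$. Then $\sigma_i>\sigma_{m,k}$.

The pairs are distinct and $Q(m_i',n_i')<Q(m,n_i)$, so $n_i\to\infty$. The last inequality in \eqref{cross} forces $m_i'\to\infty$, and hence $n_i'\to\infty$. By Proposition~\ref{prop:width}(2) and Lemma~\ref{lem:gamma},
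\[
k=D_{m,n_i}-D_{m_i',n_i'}=\gamma_m(\sigma_i)-\gamma_{m_i'}(\sigma_i)+o(1)\longrightarrow\gamma_m(\sigma).
\]
So $\sigma=\sigma_{m,k}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Sigma}}
By \eqref{cross}, a crossing at $\sigma$ requires $1<\gamma_m(\sigma)\le\gamma_0(\sigma)$. Hence
\begin{equation}\label{nocross}
\Sigma\subset(\sigma_{0,1},\infty).
\end{equation}
In particular, for two distinct labels the analytic function $E_{m,n}-E_{m',n'}$ does not vanish identically, and it has finitely many positive zeros in any bounded interval. A convergent sequence of distinct points of $\Sigma$ therefore involves infinitely many pairs of labels. By Lemma~\ref{lem:limit}, its limit is some $\sigma_{m,k}$, and the sequence cannot lie to the left of its limit.

Conversely, fix $m\ge0$ and $k\ge1$. For large $m'$ of parity opposite to that of $m$, put
\[
n'=k+\frac{3(m'^2-m^2)-2m'-1}4,\qquad n=n'+\frac{m'-m+1}2 .
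\]
These are integers, with $n\geq n'\ge m'>m$. We have $2n+m=2n'+m'+1$, so \eqref{squares} holds, which means that $Q(m,n)-Q(m',n')=k$. By \eqref{energy} and Proposition~\ref{prop:width}(2), for each $\sigma$,
\[
E_{m,n}-E_{m',n'}=k-D_{m,n}+D_{m',n'}\longrightarrow k-\gamma_m(\sigma)\qquad(m'\to\infty).
\]
The limit changes sign at $\sigma_{m,k}$. So, given $\varepsilon>0$, for large $m'$ the two labels cross at some $\sigma$ within $\varepsilon$ of $\sigma_{m,k}$. By \eqref{cross}, $\sigma>\sigma_{m,k}$. Thus $\sigma_{m,k}$ is an accumulation point of $\Sigma$. \qed

\subsection{Proof of Theorem~\ref{thm:threshold}}
By \eqref{nocross} and Theorem~\ref{thm:Sigma}, it remains to check that $\sigma_{0,1}=\sigma_*$. Put $\phi=\pi x_0/2\in(0,\pi/2)$. The equation $x_0=2\theta(x_0)$ becomes $3r\sigma=2\phi\tan\phi$, and \eqref{gamma2} becomes
\[
\gamma_0=\frac3{\pi^2}\big(2\phi\tan\phi-\phi^2\big).
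\]
The right side is strictly increasing in $\phi$, and it equals $1$ exactly when $\sigma=\sigma_*$. \qed

\section{Multiplicities: Proof of Theorem~\ref{thm:finite}}\label{sec:mult}

Lemma~\ref{lem:limit}, applied to a constant sequence $\sigma_i=\sigma$, shows that only finitely many pairs of labels cross at $\sigma$. This is the first assertion.

By Corollary~\ref{cor:cross}, labels with a common value $E_{m,n}=E$ have distinct integers $Q(m,n)$. By \eqref{window}, these lie in a half-open interval of length $\gamma_0$. So there are at most $\lceil\gamma_0\rceil\le\lceil9r\sigma/\pi^2\rceil$ such labels.

For the last bound we may assume that there are at least three of them. Then $s>\gamma_0>1$. Let $(m,n)$ and $(m',n')$, with $m<m'$, be the two with the smallest first entries. Corollary~\ref{cor:cross}, applied to $(m',n')$ and a third label, gives $\gamma_{m'}>1$. Hence $m'^2\le2s^3$ by Lemma~\ref{lem:gamma}. Applied to the first two labels, it gives $2n\le4s+6s^3$. Among all the labels in question, $(m,n)$ has the largest value of $Q$. So they are all integer points of size $O(s^3)$ on the curve
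\[
X_{s,E}=\{(x-a,\,y-b):\ (x,y)\in\Gamma_E\}.
\]

We use the theorem of Pila and Wilkie \cite{PW} in the following form. Given a family of subsets of $\R^2$ definable in an o-minimal structure, and $\varepsilon>0$, there is a constant $c$ such that any member containing no connected semialgebraic set of positive dimension has at most $cH^\varepsilon$ integer points in $[-H,H]^2$, for all $H\ge1$. The family $\{X_{s,E}\}_{s,E>0}$ is definable in the o-minimal structure $\R_{\rm an}$, because the arctangent is. By Proposition~\ref{prop:mono}, each $X_{s,E}$ is the graph of a continuous function. So it remains to show that a polynomial $P$ vanishing on a subarc of $X_{s,E}$ is zero.

Continue the identity $P(x-a,y-b)=0$ analytically over the complex conic $Q(x,y)=E$. Since $\theta'$ is rational, with simple poles at $\pm is$, continuation around a closed loop adds a constant vector to $(a,b)$. Take a point of the conic with $x=is$. There neither $y$ nor $z$ equals $\pm is$, since otherwise $x$ and $y$ would both be purely imaginary and $Q(x,y)<0$. A loop around this point adds a nonzero integer to $\theta(x)$ and does not change $\theta(y)$ or $\theta(z)$. It therefore adds a nonzero multiple of $(2,-1)$ to $(a,b)$. By symmetry, another loop adds a nonzero multiple of $(-1,2)$. So $P$ vanishes on a translate of a lattice of rank two, and $P=0$.

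The multiplicity is thus $O_\varepsilon(s^{3\varepsilon})$ for every $\varepsilon>0$, as required. \qed

\section{Proofs of Propositions~\ref{prop:mono} and~\ref{prop:width}}\label{sec:props}

\subsection{Proof of Proposition~\ref{prop:mono}}
Move along $\Gamma_E$ with the tangent velocity
\[
\dot x=y+z,\qquad \dot y=-(x+z),\qquad \dot z=y-x .
\]
While $x<y$, both $x$ and $z$ increase and $y$ decreases. So $a$ decreases and $x-a$ increases.

Next,
\[
(2a+b)\dot a+(a+2b)\dot b=-3\big(a\,w(x)\dot x+b\,w(y)\dot y+(a+b)w(z)\dot z\big),
\]
and therefore
\begin{align*}
-\tfrac13\dot D={}&\big(g(x)+a\,w(x)\big)(y+z)-\big(g(y)+b\,w(y)\big)(x+z)\\
&+\big(g(z)+(a+b)w(z)\big)(y-x).
\end{align*}
For $x<y$ we have
\[
a-b=3\theta(x)-3\theta(y)>0,\qquad a+b=\theta(x)+\theta(y)+2\theta(z)>0,
\]
so $a>|b|$. As $g$ and $w$ are positive and decreasing,
\[
g(x)+a\,w(x)>|g(y)+b\,w(y)| .
\]
Since also $y+z>x+z$, the first line in the formula for $-\frac13\dot D$ is positive. So is the second, and hence $\dot D<0$. \qed

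\subsection{Proof of Proposition~\ref{prop:width}}
Let $(x,y)$ solve \eqref{secular}, and set $\psi(t)=3h(t)+\frac34(t-m)^2$. We have $Q(a,b)=\frac34a^2+\frac14(a+2b)^2$, with $a=x-m$ and $a+2b=3\theta(y)+3\theta(z)$. Hence
\begin{equation}\label{split}
D_{m,n}=\psi(x)+3h(y)+3h(z)+\frac94\big(\theta(y)+\theta(z)\big)^2 .
\end{equation}

The function $t-2\theta(t)$ has derivative greater than $1$. It takes the value $m$ at $x_m$, and the value $m-\theta(y)+\theta(z)$ at $x$. Also $a>0$, because $x\le y$. Thus
\begin{equation}\label{close}
m<x<x_m,\qquad x_m-x<\theta(y)-\theta(z).
\end{equation}
In particular $\theta(x)>\theta(x_m)=\frac12(x_m-m)$, so by \eqref{gamma2},
\[
\psi(x)<\frac{3s}\pi-\frac32x(x_m-m)+\frac34(x-m)^2=\gamma_m+\frac34(x_m-x)^2 .
\]
Inserting this and \eqref{close} into \eqref{split} gives
\begin{equation}\label{upper}
D_{m,n}-\gamma_m<3h(y)+3h(z)+3\big(\theta(y)^2+\theta(y)\theta(z)+\theta(z)^2\big).
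\end{equation}

Write $p=\theta(u)$ and $q=\theta(2u)$, so that $q<p$ and
\[
D(u,u)=6h(u)+3h(2u)+3(p+q)^2 .
\]
Since $3u^2=Q(x,y)$ is at most $3y^2$ and less than $z^2$, we have $y\ge u$ and $z>\sqrt3\,u$. Hence $h(y)+h(z)\le2h(u)$ and $\theta(y)\le p$. As $t\theta(t)$ is increasing, $\theta(z)<\theta(\sqrt3\,u)<2q/\sqrt3$. Therefore
\begin{align*}
\theta(y)^2+\theta(y)\theta(z)+\theta(z)^2&<p^2+\frac2{\sqrt3}\,pq+\frac43\,q^2\\
&<p^2+\Big(\frac2{\sqrt3}+\frac13\Big)pq+q^2<(p+q)^2 .
\end{align*}
So the right side of \eqref{upper} is less than $D(u,u)$, which proves (1).

For (2), note that $z>y=n+b>n-\frac12$. By \eqref{size}, the terms of \eqref{split} other than $\psi(x)$ are $O(1/n^2)$, and by \eqref{close}, $x_m-x=O(1/n)$. On $(m,m+1)$ we have $|\psi'|\le3$, and $\psi(x_m)=\gamma_m$ by \eqref{gamma2}. Hence $\psi(x)=\gamma_m+O(1/n)$, with the stated uniformity. \qed

\end{document}
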